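\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{The maximum degree of class II graphs on surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all but finitely many surfaces, we determine the largest maximum degree of a class II graph embeddable in the surface. We do the same for triangle-free graphs, and we show that overfull subgraphs are the only obstruction to being class I as soon as the maximum degree exceeds roughly half of the Heawood number, where the constant $1/2$ is best possible.
\end{abstract}

\section{Introduction}

By Vizing's theorem \cite{Viz}, the chromatic index of a simple graph of maximum degree $\Delta$ is either $\Delta$ or $\Delta+1$. The graph is said to be class I in the first case and class II in the second.

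On a fixed surface $\Sigma$, class II graphs have bounded maximum degree. Let $\Delta(\Sigma)$ denote the largest maximum degree of a class II graph embeddable in $\Sigma$. Finding $\Delta(\Sigma)$ is the edge-coloring counterpart of Heawood's map coloring problem. For the sphere, Vizing \cite{Viz2} conjectured that the answer is 5, and it is at most 6 by the work of Sanders and Zhao \cite{SZ1} and of Zhang \cite{Zhang}.

For other surfaces, upper bounds go back to Mel'nikov \cite{Mel} and to Hind and Zhao \cite{HZ}, and exact values have been obtained a few surfaces at a time. Write $g=2-\chi(\Sigma)$ for the Euler genus. Sanders and Zhao \cite{SZ2} treated $g=2$, Luo and Zhao \cite{LZ1,LZ2} treated $g=3,4,5,7$, Luo, Miao, and Zhao \cite{LMZ} treated $g=6$, and Horacek, Luo, Miao, and Zhao \cite{HLMZ1} treated $g=8,9$. The last four authors also compared $\Delta(\Sigma)$ with the Heawood number
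\[
H(g)=\left\lfloor \frac{7+\sqrt{24g+1}}{2}\right\rfloor .
\]
It is known that $\Delta(\Sigma)\ge H(g)-1$, and in \cite{HLMZ2} they proved upper bounds $H(g)$ or $H(g)+1$ for $10\le g\le 55$ and for some special families of graphs. To our knowledge, the exact value was known for only finitely many surfaces.

We determine it for all but finitely many.

\begin{theorem}\label{th:main}
There is an integer $g_0$ with the following property. If $\Sigma$ is a surface of Euler genus $g\ge g_0$ and $h=H(g)$, then
\[
\Delta(\Sigma)=
\begin{cases}
h & \text{if $h$ is even and $h^2-6h+8\le 6g$,}\\
h & \text{if $h$ is odd and $h^2-5h+2\le 6g$,}\\
h-1 & \text{otherwise.}
\end{cases}
\]
The right-hand side is a lower bound on $\Delta(\Sigma)$ for every $g\ge 5$.
\end{theorem}

A subgraph $J$ of a graph $G$ is \emph{overfull} if $|E(J)|>\Delta(G)\lfloor |V(J)|/2\rfloor$. Such a subgraph has odd order, and its presence makes $G$ class II. We also locate the maximum degree above which this is the only obstruction, and we solve the triangle-free version of the problem.

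\begin{theorem}\label{th:overfull}
Let $\varepsilon>0$, and let $\Sigma$ be a surface whose Euler genus $g$ is large enough in terms of $\varepsilon$.
\begin{enumerate}
\item[(i)] Every class II graph embeddable in $\Sigma$ with maximum degree at least $(\frac12+\varepsilon)H(g)$ has an overfull subgraph.
\item[(ii)] Some class II graph embeddable in $\Sigma$ with maximum degree at least $\frac12H(g)-3$ has no overfull subgraph.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:girth}
If the Euler genus $g$ of $\Sigma$ is large enough, then the largest maximum degree of a triangle-free class II graph embeddable in $\Sigma$ is $2+\lfloor\sqrt{2g}\rfloor$.
\end{theorem}

The upper bounds rest on two deep results of others, which we use as black boxes: the average degree theorem of Cao and Chen \cite{CC}, and the recent proof of the Overfull Conjecture of Chetwynd and Hilton \cite{CH} for large graphs by Chen, Folz, and Shan \cite{CFS}. Together they reduce the problem to deciding which overfull graphs embed in a given surface. We do not obtain an explicit value of $g_0$.

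Throughout, graphs are finite and simple, surfaces are closed and connected, orientable or not, and colorings are proper edge-colorings. A graph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if it is class II and all its proper subgraphs are $\Delta$-colorable. By Vizing's theorem, every class II graph of maximum degree $\Delta$ contains a $\Delta$-critical subgraph. Critical graphs are connected and have minimum degree at least 2.

By Euler's formula, a graph with $n\ge3$ vertices and $e$ edges embedded in a surface of Euler genus $g$ satisfies
\begin{equation}\label{eq:euler}
e\le 3n-6+3g,
\end{equation}
with equality for triangulations.

\section{Proof of Theorem \ref{th:main}}

For an integer $k\ge5$, put
\[
f(k)=
\begin{cases}
k^2-6k+8 & \text{if $k$ is even,}\\
k^2-5k+2 & \text{if $k$ is odd.}
\end{cases}
\]
In both cases we have
\begin{equation}\label{eq:f}
(k-3)(k-4)\le f(k)\le (k-2)(k-3).
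\end{equation}
Let $g\ge5$. The number $h=H(g)$ is the largest integer with $(h-3)(h-4)\le 6g$. In particular $h\ge9$ and $h>\sqrt{6g}$. By \eqref{eq:f}, we have $f(h-1)\le 6g$, and $f(k)>6g$ for all $k>h$. Therefore the right-hand side in Theorem \ref{th:main} is \emph{the largest $k$ such that $f(k)\le 6g$}. We prove the theorem in this form.

\subsection{Critical graphs of small genus}

Here are the two results mentioned in the introduction.

\begin{known}[Cao and Chen \cite{CC}]\label{th:CC}
For every $\eta>0$ there is $\Delta_0$ such that every $\Delta$-critical graph with $\Delta\ge\Delta_0$ has average degree at least $(1-\eta)\Delta$.
\end{known}

\begin{known}[Chen, Folz, and Shan {\cite[Theorem 1.1]{CFS}}]\label{th:CFS}
There is $n_0$ such that every class II graph of order $n\ge n_0$ and maximum degree $\Delta\ge2\lfloor(n-1)/8\rfloor$ has an overfull subgraph.
\end{known}

Theorem \ref{th:CFS} concerns dense graphs only, whereas a graph on a surface may have any number of vertices. The next claim shows that the critical graphs we have to consider are dense.

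\begin{claim}\label{cl:critical}
For every $c$ with $0<c<2/3$ there is $\Delta_c$ with the following property. If $\Delta\ge\Delta_c$ and a $\Delta$-critical graph $G$ embeds in a surface of Euler genus $g\le c\Delta^2$, then $G$ has odd order $n$ and exactly $\Delta(n-1)/2+1$ edges.
\end{claim}

\begin{proof}
Let $G$ have $n$ vertices and $e$ edges, and define $\eta>0$ by $1-2\eta=3c/2$. If $\Delta$ is large, then Theorem \ref{th:CC} gives
\[
\frac{2e}{n}\ge(1-\eta)\Delta\ge\frac{3c}{2}\Delta+6 .
\]
Together with \eqref{eq:euler}, this yields
\[
\frac{3c}{2}\Delta n\le 2e-6n\le 6g\le 6c\Delta^2 .
\]
Hence $n\le4\Delta$, and so $\Delta\ge2\lfloor(n-1)/8\rfloor$. We also have $n\ge\Delta+1\ge n_0$ for large $\Delta$. By Theorem \ref{th:CFS}, the graph $G$ has an overfull subgraph.

We finish as in \cite{CFS}. An overfull subgraph is not $\Delta$-colorable, so by criticality it is $G$ itself. Thus $n$ is odd and $e>\Delta(n-1)/2$. Deleting an edge leaves a union of $\Delta$ matchings, so $e-1\le\Delta(n-1)/2$.
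\end{proof}

\begin{claim}\label{cl:upper}
If $g$ is large enough, then the maximum degree $\Delta$ of any class II graph embeddable in $\Sigma$ satisfies $\Delta\le h-1$ or $f(\Delta)\le6g$.
\end{claim}

\begin{proof}
Suppose that $\Delta\ge h$, and let $G$ be a $\Delta$-critical subgraph, of order $n$. As $\Delta>\sqrt{6g}$, Claim \ref{cl:critical} applies with $c=1/6$. So $n$ is odd, and substituting $e=\Delta(n-1)/2+1$ into \eqref{eq:euler} gives
\[
6g\ge(\Delta-6)n-\Delta+14 .
\]
The right-hand side increases with $n$. If $\Delta$ is even, then $n\ge\Delta+1$ and we get $6g\ge\Delta^2-6\Delta+8$. If $\Delta$ is odd, then $n\ge\Delta+2$ and we get $6g\ge\Delta^2-5\Delta+2$.
\end{proof}

Since $f(h-1)\le6g$, this proves the upper bound in Theorem \ref{th:main}.

\subsection{Overfull embeddings}

For the lower bound we use two classical results. Both have a few exceptional surfaces, all of Euler genus at most 4.

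\begin{known}\label{th:ringel}
Let $\Sigma$ be a surface of Euler genus $g\ge5$.
\begin{enumerate}
\item[(a)] {\rm(Ringel and Youngs, see \cite{MCT})} If $(m-3)(m-4)\le6g$, then $K_m$ embeds in $\Sigma$.
\item[(b)] {\rm(Ringel \cite{R55}, Jungerman and Ringel \cite{JR})} Some simple graph with $\lceil(7+\sqrt{24g+1})/2\rceil$ vertices triangulates $\Sigma$.
\end{enumerate}
\end{known}

Starting from the triangulation in (b), we may repeatedly insert a vertex of degree 3 into a face. Thus, for $m\ge5$:
\begin{equation}\label{eq:tri}
\text{if $(m-3)(m-4)>6g$, then some simple graph with $m$ vertices triangulates $\Sigma$.}
\end{equation}

\begin{claim}\label{cl:lower}
Let $\Sigma$ have Euler genus $g\ge5$, and let $k\ge5$ satisfy $f(k)\le6g$. Then some class II graph of maximum degree $k$ embeds in $\Sigma$.
\end{claim}

\begin{proof}
Put $m=k+1$. In each case we construct an overfull graph.

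Suppose first that $k$ is even. By Theorem \ref{th:ringel}(a) and \eqref{eq:tri}, the surface $\Sigma$ embeds a graph $G$ with $m$ vertices and with either $\binom m2$ or $3m-6+3g$ edges. Both numbers are at least $k^2/2+1$; for the second one, this is exactly the inequality $f(k)\le6g$. The average degree of $G$ then exceeds $k-1$, so its maximum degree is $k$. Since $k\lfloor m/2\rfloor=k^2/2$, the graph $G$ is overfull.

Suppose now that $k$ is odd. It suffices to embed a graph with $k+2$ vertices, maximum degree $k$, and $\binom m2+1=k\lfloor(k+2)/2\rfloor+1$ edges. We have
\[
(m-3)(m-4)=f(k)+4\le6g+4 .
\]
A product of two consecutive integers is congruent to $0$ or $2$ modulo 6, which leaves two possibilities.

If $(m-3)(m-4)\le6g$, then we embed $K_m$ and subdivide one of its edges.

Otherwise $(m-3)(m-4)=6g+2$. By \eqref{eq:tri}, there is a triangulation of $\Sigma$ with $m$ vertices and $3m-6+3g=\binom m2-1$ edges. Its graph is $K_m$ minus a single edge $ab$. Choose a face $auv$ incident with $a$. Subdivide $uv$ by a new vertex $w$, and draw the edge $aw$ inside that face. The new graph has $k+2$ vertices and $\binom m2+1$ edges. The vertex $w$ has degree 3, the vertex $b$ has degree $k-1$, and all the other vertices have degree $k$.
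\end{proof}

Theorem \ref{th:main} follows from Claims \ref{cl:upper} and \ref{cl:lower}.

\section{Proof of Theorem \ref{th:overfull}}

If $\Delta\ge(\frac12+\varepsilon)H(g)$, then $\Delta>(\frac12+\varepsilon)\sqrt{6g}$. Hence $g\le c\Delta^2$ with $c=\frac23(1+2\varepsilon)^{-2}$. Applying Claim \ref{cl:critical} to a $\Delta$-critical subgraph proves (i).

For (ii), we start from the Petersen graph minus a vertex and replace four disjoint edges by dense blocks. The use of the Petersen graph for large degrees goes back to Meredith \cite{Mer}, and examples with four dense blocks also show in \cite{CFS} that Theorem \ref{th:CFS} is sharp. We give a construction in full, since we need to bound its genus.

\subsection{The graph}

Let $\Delta\ge7$, and let $m$ be the even number in $\{\Delta+2,\Delta+3\}$. The complete graph on $\mathbb Z_{m-1}\cup\{\infty\}$ is the disjoint union of the $m-1$ perfect matchings
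\[
F_i=\bigl\{\{\infty,i\}\bigr\}\cup\bigl\{\{i+j,i-j\}:j\ne0\bigr\},\qquad i\in\mathbb Z_{m-1}.
\]
The edge $\{1,2\}$ lies in the matching $F_t$ with $2t=3$, and $t\notin\{0,1\}$. Put
\[
M_1=F_0\setminus\bigl\{\{\infty,0\}\bigr\},\qquad
M_2=\bigl(F_1\setminus\bigl\{\{\infty,1\},\{0,2\}\bigr\}\bigr)\cup\bigl\{\{1,2\}\bigr\}.
\]
Let $M_3,\dots,M_\Delta$ be distinct matchings $F_i$ with $i\notin\{0,1,t\}$; there are $m-4\ge\Delta-2$ to choose from. The matchings $M_1,\dots,M_\Delta$ are pairwise disjoint. Let $B$ be their union, and write $u=\infty$ and $v=0$.

The matchings $M_1$ and $M_2$ miss exactly $u$ and $v$. So $u$ and $v$ have degree $\Delta-2$ in $B$, and the other vertices have degree $\Delta$. The graph $B$ is connected, because $\Delta-2\ge m/2$. As $m$ is even, every matching of $B$ misses an even number of vertices. Consequently,
\begin{equation}\label{eq:parity}
\text{in every $\Delta$-coloring of $B$, the same two colors are missing at $u$ and at $v$.}
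\end{equation}

Take four disjoint copies $B_i$ of $B$, indexed by $i\in\mathbb Z_4$, with special vertices $u_i$ and $v_i$. The graph $G_\Delta$ is obtained by adding one vertex $x$ and the eight edges
\[
v_{i-1}u_i\ \ (i\in\mathbb Z_4),\qquad u_0u_2,\quad u_1u_3,\qquad xv_0,\quad xv_2 .
\]
It is connected. The vertex $x$ has degree 2, the vertices $v_1$ and $v_3$ have degree $\Delta-1$, and all the others have degree $\Delta$.

\begin{claim}\label{cl:classII}
The graph $G_\Delta$ is class II.
\end{claim}

\begin{proof}
Suppose that it has a $\Delta$-coloring. Let $c_i$ be the color of $v_{i-1}u_i$ and let $a_i$ be the color of $u_iu_{i+2}$, so that $a_i=a_{i+2}$ and $c_i\ne a_i$. By \eqref{eq:parity}, every edge leaving $B_i$ at $v_i$ has color $c_i$ or $a_i$. In particular, $c_{i+1}\in\{c_i,a_i\}$.

If $c_{i+1}=a_i$ for some $i$, then $c_{i+2}\in\{a_i,a_{i+1}\}$. Since $c_{i+2}\ne a_{i+2}=a_i$, we get $c_{i+2}=a_{i+1}$. Hence either $c_{i+1}=a_i$ for all $i$, or $c_{i+1}=c_i$ for all $i$.

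In the first case, the edges $xv_0$ and $xv_2$ have colors $c_0=a_3$ and $c_2=a_1$. In the second case, they have colors $a_0$ and $a_2$. Either way the two edges at $x$ have the same color, a contradiction.
\end{proof}

\begin{claim}\label{cl:nooverfull}
The graph $G_\Delta$ has no overfull subgraph.
\end{claim}

\begin{proof}
The graph $G_\Delta-x$ is $\Delta$-colorable: use color $j$ on every copy of $M_j$, color 1 on the edges $v_{i-1}u_i$, and color 2 on $u_0u_2$ and $u_1u_3$. So an overfull subgraph $J$ would contain $x$. Since $J$ has odd order and $|E(J)|\ge\Delta(|V(J)|-1)/2+1$, we have
\[
\sum_{y\in V(J)}\bigl(\Delta-\deg_J(y)\bigr)\le\Delta-2 .
\]
The vertex $x$ alone contributes at least $\Delta-2$. Therefore $\deg_J(x)=2$, and all the other vertices of $J$ have degree $\Delta$ in $J$. By connectedness $J=G_\Delta$, which is impossible because $v_1$ has degree $\Delta-1$.
\end{proof}

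\subsection{The embedding}

Each $B_i$ is a subgraph of $K_{\Delta+3}$, whose orientable genus is $\lceil\Delta(\Delta-1)/12\rceil\le\Delta^2/12+1$ \cite{MCT}. Take the connected sum of four such surfaces, place $x$ in a face, and use one more handle for each of the eight added edges. This embeds $G_\Delta$ in an orientable surface with $\gamma\le\Delta^2/3+12$ handles.

Every surface of Euler genus at least $2\gamma+1$ arises from this one by adding handles or crosscaps. So $G_\Delta$ embeds in $\Sigma$ whenever $g\ge\frac23\Delta^2+25$, and we may take
\[
\Delta=\Bigl\lfloor\sqrt{\tfrac32(g-25)}\Bigr\rfloor .
\]
Then
\[
\tfrac12H(g)-\Delta\le\tfrac74+\sqrt{\tfrac32g+\tfrac1{16}}-\sqrt{\tfrac32(g-25)}+1 .
\]
The right-hand side tends to $11/4$ as $g$ grows, so it is less than 3 for large $g$. This proves (ii).

\section{Proof of Theorem \ref{th:girth}}

Let $k=2+\lfloor\sqrt{2g}\rfloor$. Ringel \cite{R65a,R65b} proved that $K_{k,k}$ has orientable genus $\lceil(k-2)^2/4\rceil$ and nonorientable genus $\lceil(k-2)^2/2\rceil$. As $(k-2)^2\le2g$, it embeds in $\Sigma$. Subdividing one edge gives a triangle-free graph of maximum degree $k$ with $2k+1$ vertices and $k^2+1$ edges. This graph is overfull, which proves the lower bound.

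For the upper bound, suppose that a triangle-free $\Delta$-critical graph $G$ embeds in $\Sigma$, and that $\Delta>k$, that is,
\begin{equation}\label{eq:big}
(\Delta-2)^2>2g .
\end{equation}
By Claim \ref{cl:critical} with $c=1/2$, the order $n$ of $G$ is odd, and $G$ has $e=\Delta(n-1)/2+1$ edges. Mantel's theorem gives $e\le(n^2-1)/4$. Hence $n+1>2\Delta$, and so $n\ge2\Delta+1$.

Fix a cellular embedding of $G$ in a surface of Euler genus $g'\le g$. Since $G$ is triangle-free and has minimum degree at least 2, every face has length at least 4, and every face of length 4 is bounded by a cycle. Euler's formula gives $e\le2n-4+2g'$, and therefore
\begin{equation}\label{eq:quad}
4g\ge2e-4n+8=(\Delta-4)n-\Delta+10 ,
\end{equation}
with equality only if all the faces have length 4.

If $n\ge2\Delta+3$, then \eqref{eq:quad} gives $4g\ge2\Delta^2-6\Delta-2\ge2(\Delta-2)^2$, contrary to \eqref{eq:big}. So $n=2\Delta+1$ and $e=\Delta^2+1$. Now \eqref{eq:quad} reads $2g\ge(\Delta-2)^2-1$, and by \eqref{eq:big} it holds with equality. Thus every edge of $G$ lies in a 4-cycle, contradicting the following claim.

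\begin{claim}
A triangle-free graph $G$ with $2\Delta+1$ vertices, $\Delta^2+1$ edges, and maximum degree $\Delta$ has an edge that lies in no 4-cycle.
\end{claim}

\begin{proof}
Since $\sum_y(\Delta-\deg(y))=\Delta-2$, at most $\Delta-2$ vertices have degree less than $\Delta$. So there are two adjacent vertices of degree $\Delta$. Their neighborhoods $X$ and $Y$ are disjoint independent sets of size $\Delta$. Let $w$ be the remaining vertex, and let it have $p$ neighbors in $X$ and $q$ neighbors in $Y$.

The graph $G$ is overfull, hence not bipartite, so $p,q\ge1$. No two neighbors of $w$ are adjacent, and so
\[
\Delta^2+1\le\Delta^2-pq+p+q=\Delta^2+1-(p-1)(q-1).
\]
By symmetry we may assume that $p=1$. Let $a$ be the neighbor of $w$ in $X$. In a 4-cycle $wazb$, the vertex $z$ would lie in $Y$ as a neighbor of $a$ other than $w$, and $b$ would lie in $Y$ as a neighbor of $w$ other than $a$. This is impossible, as $Y$ is independent.
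\end{proof}

The proof of Theorem \ref{th:girth} is complete.

\section{Concluding remarks}

The critical graphs in Claim \ref{cl:upper} have only $(1+o(1))\Delta$ vertices, by the computation in Claim \ref{cl:critical} with $c=1/6$ and $\eta$ small. So for Theorem \ref{th:main} alone, Theorem \ref{th:CFS} may be replaced by the earlier result of Shan \cite{Shan} for large graphs with $\Delta\ge13n/14$.

Theorem \ref{th:main} leaves finitely many surfaces undecided, and our argument says nothing about the sphere. For $g=5,6,7,8,9$, the formula gives $8,8,9,10,10$, in agreement with \cite{LZ1,LZ2,LMZ,HLMZ1}. This suggests the following.

\begin{conjecture}
Theorem \ref{th:main} holds with $g_0=5$.
\end{conjecture}

By Claim \ref{cl:lower}, only the upper bound is missing. It would follow if every $\Delta$-critical graph with $\Delta\ge9$ satisfied $2|E|-6|V|+12\ge f(\Delta)$.

It would also be interesting to know whether the term $\varepsilon H(g)$ in Theorem \ref{th:overfull}(i) can be replaced by an absolute constant.

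\begin{thebibliography}{99}

\bibitem{CC} Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, \emph{J. Graph Theory} (2020), Theorem 3.

\bibitem{CFS} G. Chen, F. Folz, and S. Shan, A sharp form of the Overfull Conjecture, arXiv:2611.32763, version dated November 25, 2026.

\bibitem{CH} A. G. Chetwynd and A. J. W. Hilton, Star multigraphs with three vertices of maximum degree, \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 303--317.

\bibitem{HZ} H. Hind and Y. Zhao, Edge colorings of graphs embeddable in a surface of low genus, \emph{Discrete Math.} 190 (1998).

\bibitem{HLMZ1} K. Horacek, R. Luo, Z. Miao, and Y. Zhao, Finding $\Delta(\Sigma)$ for a surface $\Sigma$ of characteristic $-6$ and $-7$, \emph{Graphs Combin.} 33 (2017), 929--944.

\bibitem{HLMZ2} K. Horacek, R. Luo, Z. Miao, and Y. Zhao, Upper bounds on the maximum degree of class two graphs on surfaces, \emph{Discrete Math.} 343 (2020).

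\bibitem{JR} M. Jungerman and G. Ringel, Minimal triangulations on orientable surfaces, \emph{Acta Math.} 145 (1980), 121--154.

\bibitem{LMZ} R. Luo, Z. Miao, and Y. Zhao, Finding $\Delta(\Sigma)$ for a surface $\Sigma$ of characteristic $-4$, \emph{J. Graph Theory} 83 (2016).

\bibitem{LZ1} R. Luo and Y. Zhao, Finding the exact bound of the maximum degrees of class two graphs embeddable in a surface of characteristic $\epsilon\in\{-1,-2,-3\}$, \emph{J. Combin. Theory Ser. B} 98 (2008), 707--720.

\bibitem{LZ2} R. Luo and Y. Zhao, Finding $\Delta(\Sigma)$ for a surface $\Sigma$ of characteristic $\chi(\Sigma)=-5$, \emph{J. Graph Theory} 68 (2011).

\bibitem{Mel} L. S. Mel'nikov, The chromatic class and location of a graph on a closed surface, \emph{Mat. Zametki} 7 (1970).

\bibitem{Mer} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} 14 (1973), 55--60.

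\bibitem{R55} G. Ringel, Wie man die geschlossenen nichtorientierbaren Fl\"achen in m\"oglichst wenig Dreiecke zerlegen kann, \emph{Math. Ann.} 130 (1955), 317--326.

\bibitem{R65a} G. Ringel, Das Geschlecht des vollst\"andigen paaren Graphen, \emph{Abh. Math. Sem. Univ. Hamburg} 28 (1965), 139--150.

\bibitem{R65b} G. Ringel, Der vollst\"andige paare Graph auf nichtorientierbaren Fl\"achen, \emph{J. Reine Angew. Math.} 220 (1965), 88--93.

\bibitem{MCT} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem{SZ1} D. P. Sanders and Y. Zhao, Planar graphs of maximum degree seven are class I, \emph{J. Combin. Theory Ser. B} 83 (2001), 201--212.

\bibitem{SZ2} D. P. Sanders and Y. Zhao, Coloring edges of graphs embedded in a surface of characteristic zero, \emph{J. Combin. Theory Ser. B} 87 (2003).

\bibitem{Shan} S. Shan, Towards the Overfull Conjecture, 2026.

\bibitem{Viz} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

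\bibitem{Viz2} V. G. Vizing, Critical graphs with given chromatic class, \emph{Diskret. Analiz} 5 (1965), 9--17.

\bibitem{Zhang} L. Zhang, Every planar graph with maximum degree 7 is of class 1, \emph{Graphs Combin.} 16 (2000), 467--495.

\end{thebibliography}

\end{document}
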